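\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{hyp}{Hypothesis}
\renewcommand{\thehyp}{(H\arabic{hyp})}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\mS}{\mathcal S}
\newcommand{\mK}{\mathcal K}
\newcommand{\mN}{\mathcal N}
\newcommand{\mO}{\mathcal O}
\newcommand{\br}{\boldsymbol r}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\lm}{\lambda}
\newcommand{\osc}{\operatorname{osc}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The speeds of periodic water waves\\ under nonlinear elastic membranes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
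\noindent We ask at which speeds a wave of prescribed period can travel on deep water covered by a membrane that resists stretching and bending. For every strictly convex, coercive stored energy, waves exist at all sufficiently large speeds. If the membrane stiffens enough when bent, they exist at every speed above that of the fundamental linear wave. In general this last conclusion is false: for some smooth energies there is an interval of such speeds at which no non-trivial wave, symmetric or not, exists.
\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

A massless elastic membrane lies without friction on an ideal liquid of infinite depth, which is in steady two-dimensional irrotational motion under gravity. A cross-section of the membrane is modelled as an unshearable hyperelastic rod. The period is prescribed, and our subject is the set of speeds at which there is a wave whose surface is not flat and does not intersect itself.

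\medskip

Toland \cite{T08} obtained such waves, with arbitrarily large speeds, as maximizers of a Lagrangian when the stored energy is infinite beyond fixed strains. Membranes with mass are treated in \cite{T07,PT}. For finite energies, Baldi and Toland \cite{BT} proved existence under twelve hypotheses, for speeds in a bounded interval that may be empty. Theirs is the result closest to ours. Small waves have been found by local bifurcation in \cite{BT10,MP,ZZ}. Akers, Ambrose and Sulon \cite{AAS} constructed global continua for a quadratic bending law with constant tension, subject to alternatives that do not determine which speeds occur.

\medskip

Here we keep only the convexity and symmetry assumptions of \cite{BT}, with a weak form of their coercivity. We prove that the missing speeds form a bounded set, and give an explicit condition under which no speed above the linear threshold is missing. We then show that some such condition is needed, even when all the hypotheses of \cite{BT} hold except the one that bounds the speed from above.

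\medskip

The problem, the hypotheses and the theorems are set out next.

\subsection{The physical problem}

Identify the vertical plane with $\C$, writing $z=X+iY$, and let $g>0$ be gravity. The material point $x\in\R$ of the membrane is carried to $\br(x)$, where $\br$ is injective and $C^1$, and
\[
\br(x+2\pi)=\br(x)+2\pi,\qquad \br'=\nu e^{i\theta},\qquad \nu>0,\quad \theta\in C^1 .
\]
Put $\mu=\theta'$. The surface $\mS=\br(\R)$ has arclength $s$ and curvature $\s=\mu/\nu$. If $E(\nu,\mu)$ is the stored energy, the tension and the bending moment are its partial derivatives $T=E_1(\nu,\mu)$ and $M=E_2(\nu,\mu)$. A \emph{wave of speed $c>0$} is a solution, with $T\in C^1$ and $M\in C^2$ as functions of $s$, of
\begin{subequations}\label{prob}
\begin{gather}
\Delta\psi=0\ \text{below }\mS,\qquad \psi=0\ \text{on }\mS,\qquad \nabla\psi\to(0,1)\ \text{as }Y\to-\infty,\\
P=\frac{c^2}{2}\,(1-|\nabla\psi|^2)-gY\quad\text{on }\mS,\label{bern}\\
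T_s+\s M_s=0,\qquad M_{ss}-\s T=P.\label{rod}
\end{gather}
\end{subequations}
This is the problem of \cite{BT}, where the stream function is $c\psi$. A wave is \emph{non-trivial} if $\mS$ is not a horizontal line.

\subsection{Hypotheses}

We write BT1--BT12 for the hypotheses of \cite{BT}. Our first two amount to BT1--BT4.

\begin{hyp}(\emph{Convexity}) $E$ is $C^2$ on $(0,\infty)\times\R$, with positive definite Hessian.\end{hyp}

\begin{hyp}(\emph{Symmetry and rest state}) $E(\nu,-\mu)=E(\nu,\mu)\ge 0=E(1,0)$.\end{hyp}

The third replaces the power-law growth BT5.

\begin{hyp}(\emph{Coercivity}) $E(\nu,0)\to\infty$ as $\nu\to0$, and $E(\nu,\mu)/(\nu+|\mu|)\to\infty$ as $\nu+|\mu|\to\infty$.\end{hyp}

Nothing corresponding to BT8--BT12 is assumed. With
\[
B:=E_{22}(1,0),
\]
the remaining hypotheses of \cite{BT} are the inequality $c^2>g+B$ (BT6) and an upper bound for $c$ (BT7).

\subsection{Main results and methods}

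\begin{theorem}\label{main}
Suppose that \emph{(H1--H3)} hold.

\emph{(Existence).} (a) There is $c_*$ such that a non-trivial wave exists for every speed $c\ge c_*$.

(b) If $n\in\mathbb N$ and $0<m<n$, a non-trivial wave of period $2\pi/n$ exists whenever
\begin{equation}\label{range}
\frac gn+Bn^3\,<\,c^2\,\le\,\inf_{1<\nu\le\sec(\pi m/2n)}\frac{4n\,E(\nu,m)}{(\nu-1)(\nu+3)} .
\end{equation}

(c) If $E(\nu,\mu)\ge(g+16B)\mu^2$ for $1\le\nu\le\sqrt2$ and $\mu\ge1/2$, a non-trivial wave exists for every $c^2>g+B$.

\emph{(Regularity).} If $E\in C^k$, $k\ge2$, then every wave has $\mS\in C^{k+1}$ and $\br\in C^k$.
\end{theorem}

\begin{theorem}\label{gap}
\emph{(A gap in the speeds).} For every $g>0$ there are a smooth energy $E$, satisfying \emph{(H1--H3)}, \emph{BT1--BT5} and \emph{BT8--BT12}, and a non-empty open interval in $(g+B,\infty)$, such that no non-trivial wave has $c^2$ in that interval.
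\end{theorem}

\begin{remark}
The case $n=1$ of (b) contains the main theorem of \cite{BT}. Indeed BT7 implies that $c^2A(\nu)\le4\pi E(\nu,m)$ for some $m\in(0,1)$ and all $\nu\ge1$. Here $A(1)=0$ and $A'(\nu)=2\pi^2/\sin t$ when $\nu=t/\sin t$, $0<t<\pi$ \cite[Lemma 1]{BT}. Since $t+\sin t\le\pi$, we have $A'(\nu)\ge2\pi(\nu+1)$, and so $A(\nu)\ge\pi(\nu-1)(\nu+3)$.
\end{remark}

\begin{remark}
The fast waves in (a) and (c) have many crests per period, and we do not claim that $2\pi$ is their minimal period. Theorem \ref{gap} excludes waves with any number of crests, including overhanging ones.
\end{remark}

Parts (b) and (c) are proved in Section \ref{sec:max} by maximizing the Lagrangian of \cite{T08}. As in \cite{BT}, Jensen's inequality limits the turning of the tangent. The extra growth conditions disappear because the Euler equation is read as a balance of forces. This also gives (a), unless $E(1,\mu)$ grows at most quadratically. In that case we show that global branches of short waves must slow down before they acquire a vertical tangent (Section \ref{sec:branch}).

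The membrane in Theorem \ref{gap} behaves almost like a film under constant tension once it is slightly deformed. We show that in a certain range of speeds its waves would be close to a self-intersecting Crapper wave \cite{Cr} (Section \ref{sec:gap}).

\subsection{Illustrative example}

For $a,B>0$ and $b\ge0$ let
\[
E(\nu,\mu)=\frac a2(\nu^2-1)-a\log\nu+\frac B2\mu^2+b\mu^4 .
\]
This energy violates BT5, and it violates BT7 at every speed, because BT7 requires quartic growth in $\nu$. By Theorem \ref{main} it carries waves of all large speeds. If $b\ge4(g+16B)$, it carries waves for all $c^2>g+B$.

\section{The mathematical formulation}

Integrals without limits are over one period, and $[f]$ is the mean of a $2\pi$-periodic function. One period of $\mS$ has length $L=2\pi\ell$. The letters $C$ and $\kappa$ denote positive constants whose values may change.

\subsection{Forces and couples}

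Let $N=-M_s$ and $F=(T+iN)e^{i\theta}$. Then \eqref{rod} is equivalent to
\begin{equation}\label{force}
dF=-iP\,dz .
\end{equation}
By (H1--H3), and since $E(\nu,\mu)\ge E(\nu,0)$, the supremum
\[
H(T,M)=\sup_{\nu,\mu}\,\{T\nu+M\mu-E(\nu,\mu)\}
\]
is attained at exactly one point for every $(T,M)\in\R^2$. Hence $\nabla E$ is a diffeomorphism onto $\R^2$, with inverse $\nabla H$. The function $H$ is strictly convex and even in $M$, and $H_T=\nu>0$. Moreover
\[
T\le H(T,M)\le C(M)+\sup_\nu\{T\nu-\tfrac12E(\nu,0)\},
\]
so $H(\cdot,M)$ maps $\R$ onto $\R$.

The first equation in \eqref{rod} says that $H(T,M)$ equals a constant $h$. This is the first integral used in \cite{T08,BT}. Thus $T,\nu,\s$ are $C^1$ functions of $(h,M)\in\R^2$, and along a wave
\begin{equation}\label{level}
T=T_0-b(M),\qquad \s=b'(M),
\end{equation}
where $b$ is even and strictly convex, with $b(0)=0$. In particular \emph{$\s$ is an odd, strictly increasing function of $M$}. Since $\int\s\,ds=0$, $M$ vanishes somewhere, and $T_0=\max T$.

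Suppose that $E\in C^k$ and $\s\in C^i$. Schauder theory gives $P\in C^i$, and then \eqref{force} gives $T,M\in C^{i+1}$. Hence $(\nu,\mu)=\nabla H(T,M)\in C^{\min(i+1,k-1)}$. The regularity statement in Theorem \ref{main} follows by induction.

Multiplying $(E,g,c^2)$ by a positive constant does not alter \eqref{prob}. Also, $\br(nx)/n$ is a wave for $(E,g,c^2)$ whenever $\br$ is a wave for
\begin{equation}\label{scale}
\big(\,n^{-2}E(\nu,n\mu),\ n^{-4}g,\ n^{-3}c^2\,\big).
\end{equation}
This rescaling preserves $B$.

\subsection{Conformal variables}

Let $z(\zeta)$, $\zeta=\tau-iy$, map $\{y>0\}$ conformally onto the fluid, with $z(\zeta+2\pi)=z(\zeta)+2\pi$ and $\psi(z(\zeta))=-y$. For the standard facts on conformal maps used below, see \cite{Po}. Write $z'=e^{u+i\theta}$. On $y=0$,
\[
\Omega:=e^u=1/|\nabla\psi|,\qquad [u]=[\theta]=0,\qquad \theta_\tau=\s\Omega=u_y=-|D|u,
\]
where $|D|$ is the Fourier multiplier $|k|$. By \eqref{bern},
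\begin{equation}\label{Pdz}
P\,dz=\frac{c^2}2\big(z'-1/\overline{z'}\,\big)\,d\tau-gY\,dz .
\end{equation}
Since $[z']=[1/z']=1$, every wave has $\int Y\,dX=0$. In particular $Y$ vanishes somewhere on $\mS$.

\begin{lemma}\label{carl}
Let $\eta=\sqrt{(\ell-1)(\ell+3)}$, and let $\mK$ be the integral of $|\nabla(\psi-Y)|^2$ over one period of the fluid. Then
\[
[\,|z'-1|\,]\le\eta,\qquad \mK\le\pi\eta^2 .
\]
The first inequality also holds with $1/z'$ in place of $z'$ and $[1/\Omega]$ in place of $\ell$.
\end{lemma}

\begin{proof}
We adapt an argument of Carleman \cite{Ca}. Write $\sqrt{z'}=1+f$, where $f$ is a power series in $\xi=e^{-i\zeta}$ without constant term. Then $z'-1=f(2+f)$, $[|f|^2]=\ell-1$ and $[|2+f|^2]=\ell+3$. This gives the first inequality, and $1/z'$ is treated in the same way.

If $z'-1=\sum a_k\xi^k$, then $\mK=\pi\sum|a_k|^2/k$. Each $a_k$ is a sum of $k$ products of coefficients of $f$ and of $2+f$. Apply the Cauchy--Schwarz inequality to this sum, and add over $k$.
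\end{proof}

\section{Existence by maximization}\label{sec:max}

We prove parts (b) and (c) of Theorem \ref{main}. By \eqref{scale} it suffices to prove (b) for $n=1$, so let $0<m<1$.

\subsection{The existence of a maximizer}

Call $\br$ admissible if $\br'=\nu e^{i\theta}$, where $\nu\in L^1$ and $\theta\in W^{1,1}$ are $2\pi$-periodic, $\nu>0$ a.e., and
\[
\int\nu e^{i\theta}dx=2\pi,\qquad \int|\mu|\,dx\le2\pi m .
\]
Then $|\theta-\alpha|\le\pi m/2$ for some constant $\alpha$, and
\[
2\pi\cos\alpha=\int\nu\cos(\theta-\alpha)\,dx\ge L\cos(\pi m/2).
\]
Hence $\ell\le\sec(\pi m/2)$, and $\mS$ is a Lipschitz graph in the direction $ie^{i\alpha}$, which points upwards. The Lagrangian is
\[
J(\br)=\frac{c^2}2\,\mK-\frac g2\int Y^2dX-\int E(\nu,\mu)\,dx .
\]

\begin{lemma}
If \eqref{range} holds with $n=1$, then $J$ has a positive maximum on the admissible set, and every maximizer has $\int|\mu|\,dx<2\pi m$.
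\end{lemma}

\begin{proof}
The curve $\tau+i\e e^{-i\tau}$, uniformly stretched, has $J=\frac\pi2(c^2-g-B)\e^2+o(\e^2)$. Thus $\sup J>0$.

The quantity $\frac12\int Y^2dX$ is non-negative, being the integral of $|Y|$ over the region between $\mS$ and the $X$-axis. If $\int|\mu|\,dx=2\pi m$, then Lemma \ref{carl}, Jensen's inequality and \eqref{range} give
\[
J\le\frac{\pi c^2}{2}(\ell-1)(\ell+3)-2\pi E(\ell,m)\le0 .
\]

Take a maximizing sequence. We may assume that $\Re\br(0)=0$, $|\theta(0)|\le\pi$ and $\int Y\,dX=0$, the last being the optimal vertical position. Since $\mK$ is bounded, so is $\int E\,dx$. By (H3) a subsequence of $(\nu,\mu)$ converges weakly in $L^1$, and $\theta$ and $\br$ converge uniformly. Extended by $+\infty$ to $\nu\le0$, $E$ is convex and lower semicontinuous. So the limit is admissible, and the elastic energy is lower semicontinuous along the sequence.

Finally, $\mK=\int Y\,dX-2\pi Y_\infty$, where $Y_\infty$ is the limit of $Y-\psi$ at infinite depth. By the maximum principle $Y_\infty$ increases with the fluid domain. The approximating curves lie between arbitrarily small translates of the limit curve. Hence $\mK$ converges, as does $\int Y^2dX$.
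\end{proof}

\subsection{The Euler equation}

Let $\br$ be a maximizer. Displace $\mS$ by $tv+o(t)$ in the periodic Lipschitz norm, and extend the displacement to a Lipschitz field that vanishes at great depth. Pulling the new stream function back to the old domain and using Green's formula, we get
\[
2\pi\frac{dY_\infty}{dt}=\iint\big(2\nabla\psi\cdot Dv\,\nabla\psi-|\nabla\psi|^2\operatorname{div}v\big)
=\lim_{y\to0}\,\Im\int\frac{v(z)}{z'}(\tau-iy)\,d\tau .
\]
Since $|1/z'|\le C\Re(e^{i\alpha}/z')$, the function $1/z'$ is in the Hardy space $H^1$. The limit is therefore $\int|\nabla\psi|^2\,v\cdot ie^{i\theta}\,ds$. Consequently $P$, defined by \eqref{bern}, is integrable on $\mS$, and the first two terms of $J$ have derivative $\int P\,v\cdot ie^{i\theta}ds$.

Constant $v$ show that $F_1=-i\int_0^xP\,d\br$ is periodic. Thus this derivative equals $\Re\int\overline{F_1}\,v_x\,dx$.

Now vary $\theta(0)$, and vary $\nu,\mu$ by bounded functions $\dot\nu,\dot\mu$ supported in one of the sets $\{1/k\le\nu\le k,\ |\mu|\le k\}$. The elastic energy is differentiable under such variations, and $v_x=(\dot\nu+i\nu\dot\theta)e^{i\theta}$ makes $v$ Lipschitz on $\mS$.

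The three real constraints $\int\mu\,dx=0$ and $\int\nu e^{i\theta}dx=2\pi$ have surjective derivative. To see this, use a rotation, $\dot\nu=\cos\theta$ and $\dot\mu=1$, the last two restricted to such a set with $k$ large. There are therefore multipliers $F_0\in\C$ and $M_0\in\R$ such that, with $T,N$ defined by $F_0+F_1=(T+iN)e^{i\theta}$,
\[
\int(E_1\dot\nu+E_2\dot\mu)\,dx=\int(T\dot\nu+N\nu\dot\theta+M_0\dot\mu)\,dx
\]
for all these variations. Hence $\int N\nu\,dx=0$, and almost everywhere
\[
E_1=T,\qquad E_2=M_0-\int_0^xN\nu\,dx .
\]
The right sides are continuous and periodic. Since $\nabla E$ is a diffeomorphism onto $\R^2$, so are $\nu>0$ and $\mu$. Then $P$ is continuous and \eqref{force} holds classically. This proves (b).

For (c), take $m=n/2$. Since $(\sqrt2-1)(\sqrt2+3)<2$, the right side of \eqref{range} exceeds
\[
\tfrac12(g+16B)n^3\ge \frac g{n+1}+B(n+1)^3 .
\]
So the intervals \eqref{range} cover $(g+B,\infty)$.

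\section{Existence for all large speeds}\label{sec:branch}

We prove part (a) of Theorem \ref{main}. For fixed $m$, the right side of \eqref{range} is asymptotic to $8n^3E(1,m)/(\pi^2m^2)$ as $n\to\infty$. If $E(1,m)>\pi^2Bm^2/8$ for some $m$, consecutive intervals eventually overlap, and (a) follows. We may therefore assume that
\begin{equation}\label{quad}
E(1,\mu)\le C_0\mu^2\quad\text{for all }\mu,\qquad C_0=\pi^2B/8 .
\end{equation}
It then suffices to prove the following.

\begin{proposition}\label{slow}
Under \eqref{quad}, for all large $n$ and all $c^2\in[Bn^3/2,\,Bn^3]$, there is a non-trivial wave of period $2\pi/n$.
\end{proposition}

In the rest of this section we use the data \eqref{scale}, and put $\lm=c^2/n^3$ and $g_n=g/n^4$. The rescaled energy still satisfies \eqref{quad}.

\subsection{A global branch}

We seek even graphs, with $X$ as independent variable. An odd periodic $\theta\in C^{1/2}$ with $|\theta|<\pi/2$ determines a graph of mean height zero. This determines $P$ by \eqref{bern}, and by \eqref{Pdz} the function $Q=\int_0^XP\,dX$ is odd and periodic. Regard $T,\nu,\s$ as functions of $(h,M)$, with $M$ even and continuous, and consider
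\begin{equation}\label{graph}
\theta_X=\s\sec\theta,\qquad M_X=(Q+T\sin\theta)\sec^2\theta,\qquad [\nu^{-1}\sec\theta]=1 .
\end{equation}
A solution is a wave. Indeed $H=h$ is the tangential component of \eqref{force}, the second equation says that $\Im F=-Q$, and the third fixes the material period.

Let $\partial^{-1}f$ be the primitive of $f-[f]$ with mean zero. Then \eqref{graph} says that $(\theta,M,h)$ is a fixed point of the compact map
\[
\Big(\partial^{-1}(\s\sec\theta),\ \ [M-\s\sec\theta]+\partial^{-1}\big((Q+T\sin\theta)\sec^2\theta\big),\ \ h+[\nu^{-1}\sec\theta]-1\Big).
\]
To first order at the origin, $\s=M/B$, $\nu-1$ is a positive multiple of $h$, and $P=(\lm|D|-g_n)Y$. The linearized equation is invertible on the constants, and on the $k$th Fourier mode it has determinant $1-(\lm k-g_n)/(Bk^4)$. For large $n$ the Leray--Schauder index of $0$ therefore changes at $\lm_1=B+g_n$.

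Fix $\Theta\in[\pi/4,\pi/2)$, and let $\mO=\{\lm>B/2,\ \|\theta\|_\infty<\Theta\}$. By Rabinowitz's theorem \cite{Ra}, \cite[\S II.3]{Ki}, the closure of the set of non-trivial solutions in $\overline\mO$ has a component $\mathcal B$ through $(\lm_1,0)$ which is unbounded, or contains another trivial solution, or meets $\partial\mO$.

Put $p=-\sin\theta$, so that $p_X=-\s$, and put $a=\max p$ and $I=[\pi/4,3\pi/4]$. Let $\mN$ be the set of non-trivial solutions in $\overline\mO$ with
\[
p\ge0\ \text{ on }[0,\pi],\qquad p\ge a/5\ \text{ on }I .
\]

\begin{lemma}\label{nodal}
There are $\e_n\to0$ and constants $C,\kappa$, depending on $\Theta$, such that for large $n$ every solution in $\mN$ has the following properties on $[0,\pi]$.

(i) $Q\ge0$, $\ T_0\le\e_n$ and $\lm+|F|\le C$.

(ii) $M$ is strictly increasing on $[\e_n,\pi-\e_n]$. Also $M\le M(\e_n)$ on $[0,\e_n]$, and $M\ge M(\pi-\e_n)$ on $[\pi-\e_n,\pi]$.

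(iii) $M$ has exactly one zero $X_1$, which lies in $[\kappa,\pi-\kappa]$, and $p>a/5$ on $I$.
\end{lemma}

\begin{proof}
\emph{The fluid.} In the part of the fluid where $0<X<\pi$, the harmonic function $-\theta$ vanishes on the sides. On $\mS$ it is non-negative, and at least $a/5$ over $I$. The maximum principle, Harnack's inequality and Hopf's lemma give $-\theta\ge\kappa a\sin X$ at depths between $1$ and $2$ below the trough. There $|\nabla\psi|\ge\kappa$, because $u$ is conjugate to the bounded function $\theta$ and vanishes at infinite depth.

Let $q=\Re\int_{iY}^{X+iY}\big(1-(d\zeta/dz)^2\big)dz$. It vanishes at infinite depth, and $q_Y=-|\nabla\psi|^2\sin2\theta\ge0$. On $\mS$ we have $Q=\lm q/2-g_n\int_0^XY\,dX$, where $|\int_0^XY\,dX|\le Ca\sin X$. Hence, for large $n$,
\[
Q\ge\kappa\lm a\sin X .
\]
Since $[\Omega^{\pm1}\cos\theta]=1$, we have $[\Omega^{\pm1}]\le1+Ca^2$. By Lemma \ref{carl} and \eqref{Pdz}, $|Q|+\osc F\le C\lm a$. Evaluating $T=\cos\theta\,\Re F-Q\sin\theta$ at a zero of $M$, and using $M_X=\tan\theta\,\Re F+Q$, we obtain
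\begin{equation}\label{upper}
|F|\le CA,\qquad |M_X|\le CAa,\qquad\text{where } A:=\lm+|T_0| .
\end{equation}

\emph{The tension.} Since $h\le T\nu+M\mu$,
\begin{equation}\label{hup}
2\pi h\le\int T\,ds+\int M\s\,ds,\qquad \int M\s\,ds=-\int M_X\theta\,dX\le CAa^2 .
\end{equation}
So $h\le CA$. On the other hand $h=H(T_0,0)\ge T_0\nu-n^{-2}E(\nu,0)$ for every $\nu>0$, where $E$ is the original energy. Taking $\nu$ large shows that $T_0^+/\lm\to0$ as $n\to\infty$, uniformly on $\mN$. Now \eqref{graph} gives
\[
M_X\ge\lm a\big(\kappa\sin X-o(1)\big)+T_0^-p .
\]
This proves (ii), and shows that $M_X\ge\kappa Aa$ on $I$.

By \eqref{quad}, $h\ge T+M^2/4C_0$. Integrating and using \eqref{hup},
\begin{equation}\label{energy}
\int M^2ds\le4C_0\Big((\ell-1)\int T\,ds+\ell\int M\s\,ds\Big).
\end{equation}
The left side is at least $\kappa A^2a^2$ and the right side is at most $CAa^2$. Thus $A\le C$, and (i) follows.

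\emph{The zero of $M$.} Suppose that $M(\delta)\ge0$ for a small fixed $\delta>0$. Then $M\ge-C\delta Aa$ on $[0,\delta]$, $M\ge0$ on $[\delta,\pi]$, and $M\ge\kappa Aa$ on $[3\pi/4,\pi]$. As $\s$ is an odd increasing function of $M$, this contradicts $\int_0^\pi\s\,dX=0$. So $M(\delta)<0$, and likewise $M(\pi-\delta)>0$.

Finally, $p$ is concave on $[\e_n,\pi-\e_n]$ and attains its maximum there, at $X_1$. Hence $p\ge(\frac14-o(1))a$ on $I$.
\end{proof}

By (ii) and (iii), $p>0$ on $(0,\pi)$ and $p_X(0)>0>p_X(\pi)$. So $\mN$ is both open and closed among the non-trivial solutions in $\overline\mO$. The same is true of its translate $\mN'$ by half a period.

By linearization, non-trivial solutions near $(\lm_1,0)$ lie in $\mN\cup\mN'$, and no other trivial solution lies in the closure of this set. Therefore $\mathcal B\subset\mN\cup\mN'\cup\{(\lm_1,0)\}$. For fixed $n$ this set is bounded, by (i). Hence \emph{$\mathcal B$ meets $\partial\mO$}.

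\subsection{A bound for the slope}

\begin{lemma}\label{speed}
Let $\mS$ be an even Lipschitz graph for which $p$ is non-negative and concave on $(0,\pi)$. Then $|\nabla\psi|$ is non-decreasing along $\mS$ for $0<X<\pi$.
\end{lemma}

\begin{proof}
Smoothing the odd function $p$ by the heat kernel preserves the hypotheses. By boundary Schauder estimates, the surface speeds converge locally uniformly on $(0,\pi)$. So we may assume that $\mS$ is smooth.

The Schwarzian derivative $\Sigma=(z''/z')'-\frac12(z''/z')^2$ is real on $\tau=0$ and $\tau=\pi$, and decays as $y\to\infty$. On $y=0$, $\Im\Sigma=\Omega\s_\tau\ge0$. Hence $\Im\Sigma\ge0$ in the half-strip. Since $\partial_y(e^{-u}u_\tau)=e^{-u}\Im\Sigma$, it follows that $u_\tau\le0$.
\end{proof}

\begin{lemma}\label{slope}
If $\Theta$ is close enough to $\pi/2$, then for large $n$ no solution in $\mN$ has $\|\theta\|_\infty=\Theta$.
\end{lemma}

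\begin{proof}
Suppose that such solutions exist for a sequence $n\to\infty$, and pass to a subsequence. By Lemma \ref{nodal}, $\lm$ and $X_1$ converge, $M_n\to M$ uniformly, and $p_n\to p$ locally uniformly on $(0,\pi)$. Here $p$ is concave and $p(X_1)=\sin\Theta$. The curvatures are locally bounded on $(0,\pi)$, so $P_n$ converges locally uniformly to the pressure $P$ of the limit graph without gravity. \emph{In this proof $C$ and $\kappa$ do not depend on $\Theta$.}

By Lemma \ref{speed}, $P$ is non-increasing on $(0,\pi)$. In the equation
\[
M_{ss}=P+T_0^+\s-\big(T_0^-+b(M)\big)b'(M)
\]
the second term on the right tends to zero, and the last term, with its sign, decreases with $M$. So in the limit $M_s$ is a non-negative concave function of $s$ on the half period.

Let $S=\sup M_s$. Then $\|M\|_\infty\le LS$ and, by concavity, $\int M^2ds\ge\kappa L^3S^2$. Since $\int|\s_n|\,ds=4\Theta<2\pi$, \eqref{energy} gives $\int M^2ds\le4C_0L\|M\|_\infty$. Therefore
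\begin{equation}\label{Ms}
M_s\le C .
\end{equation}

The limit $Q$ is non-negative and concave, and we claim that $\sup Q\ge\kappa$. Otherwise $P=Q_X$ would be small outside short intervals at $0$ and $\pi$, and $|\nabla\psi|$ would be close to $1$ there. This is impossible, because $\sec\theta\ge1+\kappa$ on $I$, while $\int_0^\pi|\nabla\psi|\sec\theta\,dX\le\pi$.

Thus $Q\ge\kappa\sin X$. By \eqref{graph}, $M_s\cos\theta\ge Q$ in the limit, whence
\[
\cos\theta\ge\kappa\sin X,\qquad M_X\ge\kappa\sin X .
\]
In particular $\sin X_1\le C\cos\Theta$, so $X_1$ is close to $0$ or to $\pi$. The rest of the argument is the same in both cases, and we take $X_1$ close to $0$.

For large $n$, $p_n$ falls by at least $\kappa$ between $X_1$ and $\pi/2$, so $\s_n(\pi/2)\ge\kappa$. Next,
\[
\int_0^{X_1}|\s_n|\,dX=\int_{X_1}^\pi\s_n\,dX\ge\frac\pi4\,\s_n(3\pi/4).
\]
Hence $|M_n|\ge M_n(3\pi/4)$ somewhere on $[0,X_1]$. In the limit,
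\[
-M(0)\ge M(3\pi/4)\ge M(\pi/2)+\kappa .
\]
By \eqref{Ms}, $M_n<-M_n(\pi/2)$ on an arc of length $\kappa$ starting at the crest. On this arc $\s_n\le-\kappa$. Since $|\theta_n|<\pi/2$ throughout, $\cos\theta_n\ge\kappa$ on its first half. Hence $X_1\ge\kappa$, a contradiction when $\cos\Theta$ is small.
\end{proof}

With this $\Theta$, the connected set $\mathcal B$ joins $(\lm_1,0)$ to $\{\lm=B/2\}$. This proves Proposition \ref{slow}, and completes the proof of Theorem \ref{main}.

\section{A gap in the set of speeds}\label{sec:gap}

For large integers $j$ choose smooth functions $\hat\nu_j$ on $\R$, with positive derivative, such that
\begin{gather*}
\hat\nu_j(0)=1,\quad \hat\nu_j(6-1/j)=1+j^{-3},\quad \hat\nu_j(6)=\tfrac73,\quad \hat\nu_j(j)=\tfrac73+1/j,\\
\hat\nu_j(\pm t)\asymp(1+t/j)^{\pm1/8}\quad(t\ge0),
\end{gather*}
with constants independent of $j$. Define
\[
E^j(\nu,\mu)=\int_1^\nu\hat\nu_j^{-1}+\frac{\sqrt{1+j^2\mu^2}-1}{j^2}+\frac{\mu^2}{2j^4},
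\]
where $\hat\nu_j^{-1}$ is the inverse function. Then (H1--H3) hold, and $B=1+j^{-4}$.

For fixed $j$, the quantities $-E^j_1$, $|E^j_2|$ and $\mu E^j_2-E^j+E^j(\nu,0)$ are comparable to $\nu^{-8}$, $|\mu|$ and $\mu^2$ respectively, for small $\nu$ and large $|\mu|$. Also $E^j_1\asymp\nu^8$ for large $\nu$. By the remarks on split energies in \cite[\S1.2]{BT}, BT5 and BT8--BT12 hold with exponents $r=9$, $s=7$, $p=2$. Theorem \ref{gap} follows from the next result on multiplying the data by $jg$.

\begin{proposition}\label{none}
For large $j$, the problem with energy $E^j$ and gravity $1/j$ has no non-trivial wave with $7.05\le c^2\le7.15$.
\end{proposition}

Suppose that such waves exist for a sequence $j\to\infty$. We omit the index $j$ and pass to subsequences freely. Put
\[
Z=\max|F|,\qquad R=\max|\s|,\qquad V=\max_{\mS}|\nabla\psi|\ge1,\qquad \nu_0=\hat\nu(T_0)\ge\ell .
\]
Since $\ell>1$, we have $T_0>0$. The constitutive law and the first integral read
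\begin{equation}\label{law}
\nu=\hat\nu(T),\qquad M=\frac{\mu}{\sqrt{1+j^2\mu^2}}+\frac\mu{j^4},\qquad
0\le\int_T^{T_0}\hat\nu-\frac{\mu^2}{2j^4}\le\frac1{j^2}.
\end{equation}

\subsection{Estimates for the flow}

The next lemma rests on the injectivity of the conformal map.

\begin{lemma}\label{fluid}
(i) $|F(\tau_1)-F(\tau_2)|\le C\eta\,\{\ell+\log(2+V|\tau_1-\tau_2|/\eta)\}$.

(ii) $V^2\le C(1+\eta R)$.

(iii) If $\ell$ and $Z$ are bounded and $R\to\infty$, then $V^2=o(R)$.
\end{lemma}

\begin{proof}
Bieberbach's inequality in the half-plane states that $|y\partial_y\log z'+1|\le2$. In terms of $W=y/z'$ it implies that
\begin{equation}\label{bieb}
|y\partial_y\arg W|^2\le4\,y\partial_y\log|W| .
\end{equation}
In particular $|W|$ is non-decreasing in $y$. By Lemma \ref{carl}, $|z'-1|\le\eta\sum_{k\ge1}e^{-ky}\le\eta/y$. Hence $|z'|\ge\frac12$ for $y\ge2\eta$, and $|W|\le4\eta$ for $y\le2\eta$. The periodic primitive $\Phi$ of $1/z'-1$ therefore satisfies
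\[
|\Phi'|\le\min(2V,\,6\eta/y).
\]
Integrate this along the other three sides of the square with top side $[\tau_1,\tau_2]$. Then (i) follows from \eqref{force}, \eqref{Pdz} and Lemma \ref{carl}.

For (ii) we may assume that $V>2e$. Let $\Omega(\tau_0)=1/V$. The harmonic function $\log(V|z'|)$ is non-negative, so its quotient by $y$ is non-increasing in $y$. It vanishes at $\tau_0$, where its $y$-derivative is $\s\Omega\le R/V$. Thus $|z'|\le e/V<\frac12$ at the point $\tau_0-iy_1$, where $y_1=V/R$. So $y_1<2\eta$, and
\[
V^2/(eR)\le|W(\tau_0-iy_1)|\le4\eta .
\]

If (iii) fails, then $y_1\to0$, and $\e\le|W(\tau_0-iy)|\le C$ on $[y_1,1]$ for a fixed $\e>0$. Fix $K>1$. There are intervals $[y_2,Ky_2]\subset[y_1,1]$ on which $\log|W|$ varies by $o(1)$. By \eqref{bieb}, so does $\arg W$. The integral of $1/z'=W/y$ over such an interval has modulus at least $\frac\e2\log K$. But $\osc\Phi\le C$, by \eqref{force}, \eqref{Pdz} and the maximum principle. For large $K$ this is a contradiction.
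\end{proof}

\subsection{Estimates for the membrane}

\begin{lemma}\label{dich}
One of the following holds:

\emph{(I)} $F=Z+o(Z)$ uniformly, and $T_0/Z\to1$;

\emph{(II)} $Z\le C\log j$, and consequently $\nu\asymp1$, $R\le Cj^2\sqrt Z$ and $|M|\le2/j$.
\end{lemma}

\begin{proof}
The consequences in (II) follow from \eqref{law}. Suppose that $Z/\log j\to\infty$. By \eqref{law}, $R\le C(j+Z)^3$ and $\nu_0\le C(1+Z/j)^{1/8}$. Lemma \ref{fluid} then gives
\[
\osc F\le C\nu_0^2\log(j+Z)=o(Z/\nu_0^2).
\]
From $\Im\int F\,d\bar z=\int N\,ds=0$ we obtain, for any wave,
\begin{equation}\label{ImF}
|\Im F|\le\ell\osc F .
\end{equation}
So $F=\pm Z+o(Z/\nu_0)$.

Suppose that the sign is negative. Where $T\ge0$ we have $\nu\cos\theta\le o(1)$, and where $T<0$ we have $\nu<1$. This contradicts $\int\nu\cos\theta\,dx=2\pi$. So the sign is positive, and $T_0/Z\to1$ because $\theta$ vanishes somewhere.
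\end{proof}

Next we show that a taut membrane cannot lose much of its tension without forming a loop.

\begin{lemma}\label{taut}
If $T_0\ge5$ along the sequence, then $Z\le CT_0$ and $T>T_0/2$ for large $j$.
\end{lemma}

\begin{proof}
Otherwise we may assume that either
\[
(\alpha)\quad Z/T_0\to\infty,\qquad\text{or}\qquad(\beta)\quad Z\le CT_0\ \text{ and }\ \min T\le T_0/2 .
\]
Put $w=j^{-2}\sqrt{\nu_0/T_0}$ and $\chi=1-T/T_0$. By \eqref{law} and \eqref{level}, for any fixed $\delta>0$ and large $j$,
\begin{equation}\label{curv}
w|\s|\asymp\sqrt\chi\ \text{ if }\delta\le\chi\le\tfrac12,\qquad w|\s|\ge\kappa\ \text{ if }\chi\ge\tfrac12,
\end{equation}
with constants independent of $\delta$.

\emph{Step 1. For fixed $K$, $F$ varies by $o(Z)$ on arcs of length $KwZ/T_0$.} This is clear in case (I). In case (II), $wR\le C\sqrt Z$. If $Z\to\infty$, use $|\tau_1-\tau_2|\le V|s_1-s_2|$: by Lemma \ref{fluid}(i),(ii) the variation is $O(\log Z)$. If $Z$ is bounded, Lemma \ref{fluid}(ii),(iii) gives $w|F_s|\le CwV^2\to0$.

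\emph{Step 2. There is a point $s_0$ at which $N=0$ and $T=-m$, where $m\ge(1-o(1))T_0$ and $m\asymp Z$.}

In case $(\alpha)$, (II) holds and $P<5$. Let $s_0$ maximize $|F|^2-10M$, whose derivative is $2(P-5)M_s$. Then $N(s_0)=0$, and $m=|T(s_0)|$ satisfies
\begin{equation}\label{mZ}
Z^2\le m^2+40/j .
\end{equation}
Since $T\le T_0=o(Z)$, $T(s_0)$ is negative.

In case $(\beta)$, start at a zero of $M$ and let $s_1$ be the first point where $T=T_0/2$. Suppose that $|F(s_1)|\le(1-2\delta)T_0$ for a fixed $\delta>0$. By Step 1, $\chi\ge\delta$ on $[s_1-Kw,s_1]$, so this arc does not contain the starting point. If $K$ is large, \eqref{curv} shows that the tangent makes a full turn on it. Then $T\le o(T_0)$ somewhere before $s_1$, a contradiction. Hence $|F(s_1)|\ge(1-o(1))T_0$.

Now move from $s_1$ in the direction in which the tangent turns towards $-F(s_1)$. By \eqref{curv} and Step 1, the tangent becomes opposite to $F$ within a distance $Cw$. This gives $s_0$.

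\emph{Step 3. The tangent turns quickly past a right angle.} Let $\phi=\pm(\theta-\theta(s_0))$, with the sign that makes $\phi$ increase at $s_0$, and let $\e=T_0/4Z$. We claim that, on either side of $s_0$, $T\le T_0/2$ until $|\phi|$ reaches $\pi/2+\e$. By \eqref{curv} this angle is then reached within a distance $C_1w$, for a constant $C_1$.

In case $(\beta)$ the claim follows from the relation
\begin{equation}\label{cos}
T=-m\cos\phi+o(m),
\end{equation}
which holds in both cases on the arcs of Step 1 around $s_0$. In case $(\alpha)$ we use $|dT/d\phi|=|N|\le\sqrt{Z^2-T^2}$. With \eqref{mZ}, this gives
\[
\arccos(-T/Z)\le|\phi|+C/(Z\sqrt j\,).
\]
When $T=T_0/2$ the left side is at least $\pi/2+2\e$, and the claim follows.

\emph{Step 4. For fixed $K$, $\phi$ is increasing and $|\phi|<\pi$ on $|s-s_0|\le KwZ/T_0$.}

Suppose first that $\lim T_0/m<1$. Then (II) holds, and $|M(s_0)|\ge1/(2j)$ by \eqref{law}. On the arc, $M$ varies by at most $KwZ^2/T_0=o(1/j)$, so $\s$ keeps its sign. Moreover \eqref{cos} and $T\le T_0$ give $\cos\phi>-1$.

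Otherwise $T_0/m\to1$. Then $Z/T_0$ is bounded and $\chi=1+\cos\phi+o(1)$. By \eqref{curv}, $\s\ne0$ while $|\phi|\le\pi-\delta$, and $w|\s|\le C(\pi-|\phi|)$ when $3\pi/4\le|\phi|\le\pi-\delta$. To reach $|\phi|=\pi-\delta$ therefore takes a length at least $\kappa w\log(1/\delta)$. Choose $\delta$ small.

\emph{Step 5. Self-intersection.} Use Cartesian coordinates $(x_1,x_2)$, with origin at the point $s_0$, in which the tangent is $(\cos\phi,\sin\phi)$. By Step 4 the forward and backward halves of the arc are graphs $x_1=f_\pm(x_2)$. Near $x_2=0$ we have $f_+>0>f_-$.

By Step 3, $f_+\le C_1w$ and $f_-\ge-C_1w$, and $\cos\phi\le-\sin\e$ for $|s-s_0|\ge C_1w$. If $K$ is large, the forward half ends with $f_+<-C_1w$ and the backward half ends with $f_->C_1w$. At the lower of their two final heights, $f_+<f_-$. So the two halves meet, contrary to the injectivity of $\br$.
\end{proof}

Call the sequence \emph{slack} if $T_0\le6-1/j$ for all its members, and \emph{taut} if $T_0>6-1/j$ for all of them.

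\begin{lemma}\label{bounds}
The quantities $Z$, $R$ and $V$ are bounded, $M\to0$, and $T$ converges uniformly to a constant $T_*$. In the slack case, moreover, $R\to0$ and $M=(1+o(1))\mu$.
\end{lemma}

\begin{proof}
In the slack case (II) holds, and $\ell\le1+j^{-3}$, so $\eta\le3j^{-3/2}$. By Lemmas \ref{carl} and \ref{fluid} and by \eqref{ImF},
\[
|M|\le\int|N|\,ds\le Z\int|dY|+L\max|\Im F|\le Cj^{-3/2}\log j .
\]
So $j\mu\to0$ uniformly, by \eqref{law}. This gives the last assertion.

In the taut case Lemma \ref{taut} applies. At a maximum point of $|M|$, \eqref{rod} gives
\[
RT_0/2\le|P|\le C(V^2+\eta)\le C(1+\eta)(1+R),\qquad 1+\eta\le CT_0^{1/8}.
\]
If $T_0\to\infty$, then $RL\to0$ and so $\ell\to1$, whereas $\nu\ge7/3$. Hence $T_0$, $Z$ and $\ell$ are bounded, and $R\le CV^2$. By Lemma \ref{fluid}(iii), $R$ is bounded.

In both cases the remaining statements follow from \eqref{law} and Lemma \ref{fluid}(ii), together with the bound for $M_s$ supplied by \eqref{rod}.
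\end{proof}

\subsection{The capillary limit}

Okamoto \cite{Ok} proved that Crapper's waves are unique under a positivity assumption. That assumption is not available here, so we use the following substitute. The method of continuing the capillary equation into the disc is known; see \cite{Cy,WC}.

\begin{lemma}\label{crapper}
Let $z'=e^{u+i\theta}\not\equiv1$ be holomorphic in $\xi=e^{-i\zeta}$, smooth on $|\xi|\le1$ and equal to $1$ at $\xi=0$. Suppose that $\theta_\tau=-\Lambda\sinh u$ on $|\xi|=1$, where $\Lambda>0$. Then $\Lambda(\ell+1)=2k$ for a positive integer $k$. If $k=1$ then, after a translation of $\tau$,
\[
z=\zeta+\frac{4i}{1-a\xi}+\text{const.},\qquad a=\sqrt{\frac{\ell-1}{\ell+3}}\,.
\]
\end{lemma}

\begin{proof}
Let $\mathcal D=\xi\partial_\xi$, which is $i\partial_\tau$ on the circle, and let $G=\mathcal D\log z'$. On the circle, $\mathcal D\Omega=G\Omega-\frac\Lambda2(\Omega^2-1)$. So the functions $v_2=\exp(-\frac{i\Lambda}2\int_0^\tau\Omega)$ and $v_1=\Omega v_2$ solve
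\[
\mathcal Dv_1=Gv_1+\tfrac\Lambda2v_2,\qquad \mathcal Dv_2=\tfrac\Lambda2v_1 .
\]
The only singularity of this linear system in the disc is a regular one at $0$, and $G(0)=0$. After one circuit the solution is multiplied by a constant. Hence $v=\xi^\gamma\tilde v$, with $\tilde v$ holomorphic and $\tilde v(0)\ne0$. The lowest-order terms give $\gamma=\pm\Lambda/2$ and $\tilde v_2(0)\ne0$.

Let $a_1,\dots,a_k$ be the zeros of $\tilde v_2$ in the disc. The function
\[
\mathcal D\log\tilde v_2-\sum_l\Big(\frac\xi{\xi-a_l}+\frac{\bar a_l\xi}{1-\bar a_l\xi}\Big)
\]
is holomorphic, real on the circle and zero at $0$, so it vanishes. On the circle this says that
\[
\Omega=\pm1+\frac2\Lambda\sum_{l=1}^k\frac{1-|a_l|^2}{|\xi-a_l|^2}.
\]
Since $[u]=0$ and $u\not\equiv0$, the sign is negative. Taking means gives $\Lambda(\ell+1)=2k$.

If $k=1$, we may take $a_1=a>0$. Then $\Omega|\xi-a|^2=\text{const.}+2a\cos\tau$ is positive, and its logarithm has mean zero. It therefore equals $|1+a\xi|^2$. So $z'=(1+a\xi)^2/(1-a\xi)^2$ and $\ell=1+4a^2/(1-a^2)$.
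\end{proof}

\begin{lemma}\label{flat}
The functions $u$ and $\theta$ tend to zero uniformly.
\end{lemma}

\begin{proof}
We use Zygmund's theorem \cite{Zy}: if $\tilde f$ is conjugate to $f$ and $q\|f\|_\infty<\pi/2$, then $\int e^{q|\tilde f|}\le4\pi/\cos(q\|f\|_\infty)$. It shows that $\Omega$ is bounded in $L^2$ whenever the functions $\theta(\tau)$ are equicontinuous. Note also that $\|u_\tau\|_2=\|\theta_\tau\|_2\le R\|\Omega\|_2$. This settles the slack case, in which $R\to0$.

In the taut case, $T_*\ge6$ and $\ell\le\frac73+o(1)$. Suppose that a weak limit of $\Omega\,d\tau$ has an atom. Take intervals that shrink to it and capture its mass. On the corresponding arcs of $\mS$ we have $\int|\nabla\psi|^2ds\to0$, because $V$ is bounded. By \eqref{rod}, these arcs converge to a circular arc of radius $2T_*/c^2>5/3$.

This limit arc is closed, because by the F.\ and M.\ Riesz theorem the limit of $z'd\tau$ has no atom. The rest of the period has length at least $2\pi-o(1)$. So $\lim\ell\ge8/3$, a contradiction.

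Since there is no atom and $|\theta_\tau|\le R\Omega$, the functions $\theta(\tau)$ are equicontinuous. Hence $u$ and $\theta$ converge uniformly, and weakly in $W^{1,2}$. By \eqref{rod}, the limit solves $\theta_\tau=-\Lambda\sinh u$ with $\Lambda=c^2/T_*<6/5$, and is therefore smooth.

Suppose that the limit is not flat. Since $\Lambda(\ell+1)<\frac65\cdot\frac{10}3=4$, Lemma \ref{crapper} gives $k=1$. Then $\Lambda<1$, so $T_*>7$, which forces $\ell=7/3$ and $a=1/2$. The limit curve is symmetric about $X=\pi$, its height decreases strictly for $0<\tau<\pi$, and
\[
X(\tau)=\tau+\frac{2\sin\tau}{5/4-\cos\tau},\qquad X(0)=0,\qquad X(\pi/2)=\frac\pi2+\frac85>\pi .
\]
The arc $0<\tau\le\pi/2$ and its mirror image are thus graphs over $Y$ whose horizontal order is reversed between their ends. So they cross, and so do the corresponding arcs of any $C^1$-close curve. This contradicts injectivity.
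\end{proof}

\subsection{Small waves}

\begin{proof}[Proof of Proposition \ref{none}]
By Lemma \ref{flat}, $\ell\to1$. In the slack case $\nu\le1+j^{-3}$, and in the taut case $\nu\ge1$. Either way $\nu\to1$ in $L^1$, with $\nu\asymp1$. Also $0\le T_*\le6$, and $T_*=6$ in the taut case.

Let $\rho=\|\s\|_2>0$. Then $\|P\|_2\le C\|\theta\|_2\le C\rho$, so $M/\rho$ is bounded in $W^{2,2}$ as a function of $s$. We may assume that $M/\rho\to\mathsf m$ uniformly and $\s/\rho\rightharpoonup\mathsf s$ in $L^2$. Then $[\mathsf s]=0$ and $\mathsf m''-T_*\mathsf s=-c^2|D|^{-1}\mathsf s$. In Fourier coefficients,
\[
\hat{\mathsf m}_k=\gamma_k\hat{\mathsf s}_k,\qquad \gamma_k=\frac{c^2-T_*|k|}{|k|^3}\qquad(k\ne0).
\]

In the slack case $M=(1+o(1))\nu\s$, so $\mathsf m=\mathsf s\ne0$. Hence $c^2=k^3+T_*k$ for some $k\ge1$. This is impossible, since $7<c^2<8$.

In the taut case, multiply the second equation in \eqref{rod} by $\s$ and integrate. Since $M_s\s_s\ge0$, we get $\rho\le C\|\theta\|_2$. The functions $\theta/\rho$ converge uniformly, so $\mathsf s\ne0$.

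By \eqref{law}, $M^2\le(1+j^{-4})\nu M\s$. Hence $\mathsf m^2\le\mathsf m\mathsf s$, that is, $\mathsf m=\omega\mathsf s$ for a function $\omega$ with $0\le\omega\le1$. We finish with a non-resonance argument of the kind introduced by Dolph \cite{Do}. Write $\mathsf s=\mathsf s_1+\mathsf s_2$, where $\mathsf s_1$ contains the modes $|k|=1$. Then
\[
[\mathsf s_1^2]\ \ge\ [\omega(\mathsf s_1^2-\mathsf s_2^2)]=[\mathsf m(\mathsf s_1-\mathsf s_2)]=\gamma_1[\mathsf s_1^2]-\sum_{|k|\ge2}\gamma_k|\hat{\mathsf s}_k|^2 .
\]
Here $\gamma_1=c^2-6>1$, and $\gamma_k<0$ for $|k|\ge2$. So $\mathsf s=0$. This contradiction proves Proposition \ref{none}, and with it Theorem \ref{gap}.
\end{proof}

\end{document}
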